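\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On a question of A.F. Vasil'ev concerning\\ Fitting formations with the Kegel property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of finite groups has the Kegel property if it contains every group $G=AB=BC=CA$ whose subgroups $A$, $B$, $C$ lie in the class. We construct Fitting formations of soluble groups which have the Kegel property and are not saturated. This solves Problem 14.28 of the Kourovka Notebook in the negative.
\end{abstract}

\section{Introduction}

Only finite groups and finite-dimensional modules are considered. We write ${\cal G}_q$ for the class of all $q$-groups.

A \emph{formation} is a class of groups closed under homomorphic images and subdirect products. It is \emph{saturated} if it contains every group $G$ for which it contains $G/\Phi(G)$. A \emph{Fitting class} is a class closed under normal subgroups and products of normal subgroups, and a \emph{Fitting formation} is a class of both kinds. A class ${\cal F}$ has the \emph{Kegel property} if $G\in{\cal F}$ whenever $G=AB=BC=CA$ for some subgroups $A,B,C\in{\cal F}$.

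Kegel \cite{Ke} established this property for nilpotent groups and Kazarin \cite{Ka} for soluble groups. Saturated formations with the property were studied by Vasil'ev \cite{Va}. Hawkes \cite{Ha} showed that Fitting formations of metanilpotent groups are saturated, but that soluble Fitting formations in general are not. Bryce and Cossey \cite{BC} proved that the subgroup-closed ones are saturated.

In 1999 A.F. Vasil'ev asked whether the Kegel property has the same effect \cite[Problem 14.28]{KN}: {\sl Is every soluble Fitting formation with the Kegel property saturated?} Ballester-Bolinches and Ezquerro \cite{BE} obtained a positive answer under an extra hypothesis. They require that whenever a primitive group $G\in{\cal F}$ has socle of $p$-power order and a prime $q\ne p$ divides $|G|$, the formation contains the extension of a faithful irreducible ${\mathbb F}_pC_q$-module by $C_q$. We show that the general answer is negative.

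Fix a prime $p\equiv1\pmod 3$ with $p\ne13$, and let $k$ be the algebraic closure of ${\mathbb F}_p$. Put
$${\cal H}={\cal G}_{13}{\cal G}_2{\cal G}_3,\qquad {\cal D}={\cal G}_p{\cal H}.$$
These classes of Sylow tower groups are subgroup-closed Fitting formations. Let $H^*=O^{3'}(H)$ be the subgroup generated by the $3$-elements of $H$, and let ${\cal L}$ be the class of all $L\in{\cal H}$ with $L=L^*$. For $L\in{\cal L}$ we always write
$$L=R\rtimes T,\qquad T=S\rtimes Q,$$
where $R$, $S$, $Q$ are Sylow subgroups for the primes $13$, $2$, $3$ respectively.

{\bf Definition.} Let $L\in{\cal L}$. An irreducible $kL$-module $V$ is \emph{standard} if it is trivial, or if the following hold once $L$ is replaced by $L/C_L(V)$.

(1) $R$ is extraspecial and irreducible on $V$, and all elements of $T$ have determinant $1$ on $V$.

(2) The symplectic space $W=R/Z(R)$ is an orthogonal sum of $T$-invariant non-degenerate planes $W_1,\ldots,W_n$, and $S$ induces on $W$ a group $S_1\times\cdots\times S_n$, where $Q_8\simeq S_i\le SL(W_i)$.

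For $H\in{\cal H}$, an ${\mathbb F}_pH$-module $M$ is \emph{admissible} if all irreducible $H^*$-constituents of $M\otimes k$ are standard. We let ${\cal F}_p$ be the class of all $G\in{\cal D}$ whose $p$-chief factors are admissible $G/O_p(G)$-modules.

{\bf Theorem A.} {\sl The class ${\cal F}_p$ is a soluble Fitting formation with the Kegel property, and it is not saturated.}

The method of defining a Fitting formation by prescribing its chief factors, with the help of extraspecial groups and determinants, comes from Hawkes \cite{Ha} and Berger and Cossey \cite{BeC}; see also \cite{CK} and \cite[Chapter IX, Section 2]{DH}. What is new is a choice of modules for which triple factorizations can be controlled. This takes two further theorems.

If $V$ is a $kL$-module and $L_1\le L$ belongs to ${\cal L}$, then $V(L_1)$ denotes the sum of all standard $kL_1$-submodules of $V$.

{\bf Theorem B.} {\sl Let $L\in{\cal L}$ and let $V$ be an irreducible $kL$-module. Let $L_1,\ldots,L_m\in{\cal L}$ be subgroups of $L$ such that $Q_i=Q\cap L_i$ is a Sylow $3$-subgroup of $L_i$. Suppose that for every non-trivial irreducible $kQ$-module $U_0$ there are indices $i,j$, possibly equal, with
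$$C_{U_0}(Q_i)=C_{U_0}(Q_j)=0\quad\text{and}\quad V=V(L_i)+V(L_j).\eqno(*)$$
Then $V$ is standard.}

Let a group $T$ act on a $p$-group $P$. We say that a homomorphism $\lambda:T\to{\mathbb F}_p^\times$ \emph{occurs in} $P$ if $T$ acts through $\lambda$ on some $T$-invariant section of $P$ of order $p$.

{\bf Theorem C.} {\sl Let a $p'$-group $T$ act on a $p$-group $P=XY$, where the subgroups $X$ and $Y$ are invariant under $T_1\le T$ and $T_2\le T$ respectively. If $\lambda:T\to{\mathbb F}_p^\times$ occurs in $P$, then $\lambda|_{T_1}$ occurs in $X$ or $\lambda|_{T_2}$ occurs in $Y$.}

For a trifactorized group with normal Sylow $p$-subgroup $P$, Theorem B deals with $P/\Phi(P)$. The deeper chief factors come from tensor products. The prime $13$ is chosen so that, among the constituents of a tensor product of two standard modules, the non-standard ones are exactly those containing a non-trivial linear character of $T$. Theorem C then excludes them.

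Section 2 contains the lemmas and Section 3 the proofs of the three theorems. In Section 4 we obtain examples containing all nilpotent groups, and also a quotient-closed Fitting class which is not a formation. Our general references are \cite{As}, \cite{DH} and \cite{Is}.

\section{Preliminaries}

Every group acting on a $k$-space below is a $p'$-group. So the modules are semisimple, and their Brauer characters, which we just call characters, are ordinary characters. We often use Gallagher's theorem \cite[Corollary 6.17]{Is}: if a $kG$-module $V$ is irreducible for $N\trianglelefteq G$, then $U\mapsto V\otimes U$ is a bijection from the irreducible $G/N$-modules to the irreducible $G$-modules lying over $V|_N$.

If $L\in{\cal L}$, then each of $L$ and $T$ is the normal closure of $Q$ in itself. Hence $R=[R,T]$, $S=[S,Q]$, and $L/L'$ is a $3$-group. By coprime action, $T$ has no non-trivial fixed point on any abelian $T$-invariant quotient of $R$.

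The first lemma is known; for (4) see \cite{Ke} and \cite{Pe}.

{\bf Lemma 2.1.} {\sl Let $G=AB$.}

(1) {\sl $G=A^xB^y$ for all $x,y\in G$.}

(2) {\sl If a Hall $\pi$-subgroup $H$ of $G$ meets $A$ and $B$ in Hall $\pi$-subgroups of these groups, then $H=(H\cap A)(H\cap B)$.}

(3) {\sl If $\chi\in{\rm Irr}(G)$ and both $\chi|_A$ and $\chi|_B$ contain the trivial character, then $\chi=1$.}

(4) {\sl If also $G=BC=CA$ and $A,B,C$ have normal Sylow $q$-subgroups $A_q,B_q,C_q$, then $G$ has a normal Sylow $q$-subgroup.}

{\bf Proof.} There is just one $(A,B)$-double coset. This gives (1), and also $\langle(1_A)^G,(1_B)^G\rangle=1$, whence (3). The product in (2) has at least $|A|_\pi|B|_\pi/|A\cap B|_\pi=|G|_\pi$ elements.

(4) Take a Sylow $q$-subgroup $P\ge A_q$ and elements $a\in A$, $b\in B$ with $B_q\le P^{ab}$. Then $P^a$ contains $A_q$ and $B_q$, so $A_qB_q$ is a Sylow subgroup by (2). This applies to any two of $A,B^g,C$, where $g\in G$. Thus $A_q,B_q^g,C_q$ permute in pairs and generate the Sylow subgroup $A_qC_q$. So $P_0=A_qC_q=A_qB_q=B_qC_q$ contains all conjugates of $B_q$. By symmetry it contains all conjugates of $A_q$, and therefore it is normal.

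\medskip

Let $R$ be extraspecial of order $13^{1+2n}$, and let a $\{2,3\}$-group $T$ act on $R$ and centralize $Z(R)$. A faithful irreducible $kR$-module has dimension $13^n$, and its character vanishes outside $Z(R)$. It has a unique extension to $R\rtimes T$ on which $T$ has determinant $1$ \cite[Corollary 8.16]{Is}. We call this extension \emph{canonical}. We also allow $n=0$ and $|R|=13$; then $T$ acts trivially.

{\bf Lemma 2.2.} {\sl Let $V$ be a canonical module with character $\chi$, and let $W=R/Z(R)$.}

(1) {\sl $C_T(W)$ is trivial on $V$. If $W=W'\perp W''$ is a $T$-invariant decomposition, then $V=V'\otimes V''$, where $V'$ and $V''$ are canonical modules for the preimages of $W'$ and $W''$.}

(2) {\sl If $t\in T\setminus C_T(W)$, then $|\chi(t)|\le\chi(1)/13$.}

(3) {\sl If $n=1$ and $T/C_T(W)\simeq SL_2(3)$, then $\chi|_T$ is the following character $\theta$ of $SL_2(3)$:}
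$$\begin{array}{c|ccccc}\text{order of }t&1&2&4&3&6\\ \hline \theta(t)&13&1&-1&1&1\end{array}$$

{\bf Proof.} (1) An element of $C_T(W)$ centralizes $R$. So it is a scalar of determinant $1$ and of order prime to $\dim V$, that is, the identity. The tensor decomposition follows from the uniqueness of the canonical extension.

(2) In a complex representation affording $\chi$, a transversal of $Z(R)$ in $R$ gives a basis of the full matrix algebra. The element $t$ permutes the corresponding lines, and it centralizes each coset of $Z(R)$ that it stabilizes. Hence $|\chi(t)|^2=|C_W(t)|$. As $[W,t]\ne0$ is non-degenerate, $|C_W(t)|\le|W|/13^2$.

(3) Assume $T=SL_2(3)$ and $t\ne1$. Since $t^{12}=1$, its eigenvalues on $W$ are $a,a^{-1}\in{\mathbb F}_{13}$, with $a\ne1$. The preimage of an eigenline is $Z(R)\times D$, where $D$ is $t$-invariant. Extend the central character of $V$ to $Z(R)D\langle t\rangle$, trivially on $D\langle t\rangle$, and induce to $R\langle t\rangle$. We obtain an extension of $V|_R$ on which $t$ acts as the permutation $x\mapsto a^{\pm1}x$ of ${\mathbb F}_{13}$. This permutation has one fixed point, and it is odd exactly when $t$ has order $4$. Multiplying the extension by its sign character makes it canonical.

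{\bf Lemma 2.3.} {\sl Let $\rho$ be the regular character of $SL_2(3)$ and $\lambda$ a linear character of order $3$.}

(1) {\sl $\theta^2=1+7\rho$, and all multiplicities in $\theta$ are at most $2$.}

(2) {\sl $\theta|_{Q_8}$ contains every linear character of $Q_8$, the trivial one exactly once.}

(3) {\sl $\theta=1+\Theta$, where $\Theta$ is a character and $\Theta\lambda=\Theta$.}

{\bf Proof.} The table gives $\theta^2=1+7\rho$, so $\langle\theta,\theta\rangle=8$. On $Q_8$ the trivial character has multiplicity $(13+1-6)/8=1$, and each other linear character has multiplicity $(13+1+2)/8=2$. Finally, $\langle\theta,1\rangle=(13+1-6+16)/24=1$, and $\theta-1$ vanishes outside $Q_8=\ker\lambda$.

\medskip

Let $V$ be a non-trivial standard module. Since $|SL_2(13)|=2^3\cdot3\cdot7\cdot13$ and $T=T^*$, the group $T$ induces $SL_2(3)$ on each $W_i$. The $W_i$ are absolutely irreducible and pairwise non-isomorphic $T$-modules, which we call the \emph{planes of} $V$. By Lemma 2.2,
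$$V=V_1\otimes\cdots\otimes V_n,\eqno(2.1)$$
where $V_i$ is a canonical module for the preimage $R_i$ of $W_i$, and $T$ acts on $V_i$ through $T/C_T(W_i)$ with character $\theta$.

{\bf Lemma 2.4.} {\sl Let $V$ be a standard $kL$-module.}

(1) {\sl $V|_T$ contains no non-trivial linear character.}

(2) {\sl If $L_1\trianglelefteq L$ and $L_1\in{\cal L}$, then $V=V(L_1)$.}

{\bf Proof.} We may assume that $V$ is faithful and non-trivial. Then $T$ is faithful on $W$ by Lemma 2.2 (1).

(1) By (2.1) and Lemma 2.3, $C_V(S)$ has dimension $1$ and is centralized by $T$. Every linear character of $T$ is trivial on $S=[S,Q]$.

(2) Put $T_1=T\cap L_1$, and let $I$ be the set of all $i$ with $[W_i,T_1]\ne0$. For $i\in I$ we have $S_i=[S_i,Q\cap L_1]\le T_1$. Also $R\cap L_1=[R,T_1]=\prod_{i\in I}R_i$, and $T_1$ is trivial on $V_j$ for $j\notin I$. So $V|_{L_1}$ is a multiple of the standard module $\bigotimes_{i\in I}V_i$.

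{\bf Lemma 2.5.} {\sl Let $L\in{\cal L}$, and let $V$ be a $kL$-module induced from a proper subgroup. Then $\dim V(L)\le\frac13\dim V$.}

{\bf Proof.} By transitivity and additivity of induction, we may assume that $V$ is induced from an irreducible module $U$ of a maximal subgroup $L_0$. Its index $m$ is at least $3$, because $L/L'$ is a $3$-group.

We first show that any two standard modules $N_1,N_2$ whose restrictions contain $U$ are isomorphic. Pass to the image of $L$ in $GL(N_1\oplus N_2)$. The image of $L_0$ is maximal or is the whole group, so it contains $R'\le\Phi(L)$. Now $R'$ acts by scalars on $N_1$ and on $N_2$, and these agree because of $U$. An element $g\in R$ is scalar on $N_i$ if and only if $[g,R]$ is trivial on $N_i$. So the subgroup $Z$ of such elements is the same for $i=1,2$. It is central in $L$, whence $Z/R'\le C_{R/R'}(T)=1$. The irreducible characters of $R$ afforded by $N_1$ and $N_2$ vanish outside $Z=R'$ and lie over the same linear character of $Z$. So they coincide. Gallagher's theorem and the determinant condition give $N_1\simeq N_2$.

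Thus, unless it is zero, $V(L)$ is a sum of $e$ copies of one standard module $N$, where $e$ is the multiplicity of $U$ in $N|_{L_0}$. We have
$$\frac{\dim V(L)}{\dim V}=\frac{e\dim N}{m\dim U}.$$
If $N|_{L_0}$ is irreducible, this equals $1/m$. Otherwise $L_0\ge C_L(N)$, and we may assume that $N$ is faithful. Then $Z(R)\le L_0$ and $R\not\le L_0$. Up to conjugacy $L_0=(R\cap L_0)T$, where $(R\cap L_0)/Z(R)$ is the sum of all but one of the planes of $N$. So $m=169$. By (2.1), Gallagher's theorem and Lemma 2.3 (1), we have $\dim U\ge(\dim N)/13$ and $e\le2$. The ratio is then at most $2/13$.

{\bf Lemma 2.6.} {\sl Let $V,V'$ be standard $kL$-modules and $N$ an irreducible constituent of $V\otimes V'$. Then either $N$ is standard or $N|_T$ contains a linear character of order $3$.}

{\bf Proof.} Assume that $V$ and $V'$ are non-trivial. Decompose them as in (2.1), with spaces $W=\bigoplus W_i$ and $W'=\bigoplus W'_j$. Let $Z$ be the scalar subgroup of order $13$ in $GL(V\otimes V')$, and let $\widehat R$ be the product of $Z$ and the image of $R$. The groups $L$ and $\widehat RT$ have the same invariant subspaces. The quotient $\widehat R/Z$ is a $T$-submodule of $W\oplus W'$ which projects onto both summands.

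Let $J$ be the set of isomorphism types of the planes of $V$ and $V'$, and let $J_0$ consist of the types common to both. For $t\in J$, let $R_t/Z$ be the homogeneous component of $\widehat R/Z$ of type $t$, and let $T_t\simeq SL_2(3)$ be the group which $T$ induces on it. Fix a linear character $\lambda_t$ of $T_t$ of order $3$. Let $M_t$ be the tensor product of the one or two factors $V_i,V'_j$ whose planes have type $t$. Then
$$V\otimes V'=\bigotimes_{t\in J}M_t,\qquad \widehat R=\prod_{t\in J}R_t.$$
Here $R_t$ acts only on the factor $M_t$, and $T$ acts on this factor through $T_t$.

We claim that every irreducible $R_tT_t$-constituent $N_t$ of $M_t$ is of one of three kinds:

(a) $\dim N_t=1$, and $T_t$ acts trivially;

(b) $R_t$ is extraspecial of order $13^3$, and $N_t$ is canonical;

(c) $N_t|_{T_t}$ contains both $1$ and $\lambda_t$.

\noindent
For $t\notin J_0$ we have (b). Let $t\in J_0$, so that $M_t=V_i\otimes V'_j$ affords $\theta^2=1+7\rho$ on $T_t$. If $R_t/Z=W_i\oplus W'_j$, then $M_t$ is irreducible and of kind (c). Otherwise $R_t/Z$ is the graph of an isomorphism $W_i\to W'_j$, and the character of $M_t$ vanishes on $R_t\setminus Z$.

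If in this situation $R_t$ is non-abelian, then $M_t=V_0\otimes U$, with $V_0$ canonical and $U$ a $T_t$-module. Since $\theta$ has no zeros, $U$ affords $\theta=1+\Theta$. The trivial constituent of $U$ gives kind (b). A constituent $\psi$ of $\Theta$ gives kind (c), because
$$\langle\theta\psi,\lambda_t^a\rangle=\langle\psi,\theta\lambda_t^a\rangle\ge\langle\psi,\Theta\rangle>0\quad\text{for all }a.$$
If $R_t$ is abelian, then $R_t=Z\times D$ with $D=[R_t,T]$, and $M_t$ is a regular $kD$-module. The group $T_t$ permutes the $168$ non-trivial characters of $D$ semiregularly. So seven constituents of $M_t$ are regular $T_t$-modules, of kind (c). The remaining one affords $\theta^2-7\rho=1$ and is of kind (a). This proves the claim. Note that $T_t$ has a non-zero fixed vector in all three cases.

Choose the $N_t$ so that $N$ is a submodule of $\bigotimes N_t$.

Suppose first that some $N_u$ is of kind (c); then $u\in J_0$. Put $N'=\bigotimes_{t\in J_0}N_t$ and $N''=\bigotimes_{t\notin J_0}N_t$. Since $\prod_{t\notin J_0}R_t$ is irreducible on $N''$, we have $N=N_0\otimes N''$. Here $N_0\le N'$ is an irreducible module for the group $\Lambda$ induced on $N'$ by $(\prod_{t\in J_0}R_t)T$. As $V$ is standard, the image of $T$ in $\widetilde T=\prod_{t\in J_0}T_t$ contains the derived subgroup of $\widetilde T$. So $\widetilde T$ normalizes $\Lambda$, and $\Lambda\widetilde T$ is irreducible on $N'$. By Clifford's theorem the irreducible $\Lambda$-constituents of $N'$ are $\widetilde T$-conjugate. The character $\lambda_u$ of the image of $T$ is $\widetilde T$-invariant and appears in $N'$, so it appears in $N_0$. Since $C_{N''}(T)\ne0$, it also appears in $N$.

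Now suppose that every $N_t$ is of kind (a) or (b), and let $I$ be the set of indices of kind (b). Then $\bigotimes N_t$ is irreducible for $R$ and equals $N$. If $I$ is empty, then $T$, and hence $L$, is trivial on $N$. Otherwise $\widehat R$ induces on $N$ an extraspecial group with planes $R_t/Z$, $t\in I$. Its Frattini subgroup is $Z$, so $R$ induces the same group. Thus $N$ is standard if $S$ maps onto $\prod_{t\in I}O_2(T_t)$.

If $S$ does not map onto this $2$-group, then its image lies in the kernel of a non-trivial linear character of that group. So $\dim C_N(S)\ge2$ by Lemma 2.3 (2). The character of $N|_T$ is $\prod_{t\in I}(1+\Theta_t)$, where $\Theta_t$ is the character $\Theta$ of $T_t$. Hence, for some non-empty $I'\subseteq I$, the character $\prod_{t\in I'}\Theta_t$ has an irreducible constituent $\mu$ which is trivial on $S$. Since $Q$ acts on $N$ as an elementary abelian group, $\mu$ is linear and $\mu^3=1$. For $t\in I'$, Lemma 2.3 (3) shows that $\mu\lambda_t$ is a constituent as well. One of $\mu$ and $\mu\lambda_t$ has order $3$.

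\section{Proofs of Theorems A, B and C}

{\bf Proof of Theorem C.} We use Glauberman's lemma \cite[Lemma 13.8]{Is}: if a $p'$-group acts on a $p$-group, both act compatibly on a non-empty set, and the $p$-group is transitive, then the $p'$-group fixes a point.

Lift $\lambda$ to a homomorphism $t\mapsto n_t$ from $T$ to $({\mathbb Z}/|P|{\mathbb Z})^\times$. For a $t$-invariant subgroup $D\le P$ and $\chi\in{\rm Irr}(D)$, define
$$(\chi*t)(x^t)=\chi(x^{n_t})\qquad(x\in D).$$
This is a Galois conjugate of $\chi^t$. We obtain an action of the stabilizer of $D$ in $T$ on ${\rm Irr}(D)$. It commutes with restriction and with products, and $\chi^g*t=(\chi*t)^{g^t}$ for $g\in N_P(D)$. Below, ``fixed'' refers to this action. A faithful linear character of an invariant section of order $p$ is fixed by $t$ exactly when $t$ acts on the section as $\lambda(t)$.

(1) {\sl There is a non-trivial $T$-fixed $\chi\in{\rm Irr}(P)$.}

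By the Jordan--H\"older theorem, some factor $P_s/P_{s-1}$ of a chief series of $P\rtimes T$ below $P$ has order $p$ and affords $\lambda$. So $P_s$ has a non-trivial fixed linear character. Given a fixed $\psi\in{\rm Irr}(P_i)$, the $p$-group ${\rm Irr}(P_{i+1}/P_i)$ acts transitively, by multiplication, on the irreducible characters of $P_{i+1}$ lying over $\psi$. By Glauberman's lemma one of them is fixed. Going up the series, we obtain $\chi$.

(2) {\sl $\chi|_X$ has a $T_1$-fixed irreducible constituent $\xi$.}

The iterated normalizers of $X$ form a $T_1$-invariant chain $X=X_0\trianglelefteq X_1\trianglelefteq\cdots\trianglelefteq X_r=P$. The group $X_{i+1}$ is transitive on the constituents of the restriction to $X_i$ of any of its irreducible characters. Apply Glauberman's lemma at each step down the chain.

(3) {\sl Conclusion.}

If $\xi\ne1$, then $\ker\xi$ is $T_1$-invariant, and $X/\ker\xi$ has a unique central subgroup of order $p$. On this subgroup $\xi$ is a multiple of a faithful $T_1$-fixed linear character. So $\lambda|_{T_1}$ occurs in $X$. The same reasoning applies to $Y$. If the theorem failed, both $\chi|_X$ and $\chi|_Y$ would therefore contain the trivial character, contrary to Lemma 2.1 (3).

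\medskip

{\bf Proof of Theorem B.} The hypothesis passes to $L/C_L(V)$, so we assume that $V$ is faithful and $L\ne1$.

(1) {\sl $V$ is primitive.}

Otherwise $V=\bigoplus_{\omega\in\Omega}V_\omega$, where $|\Omega|>1$ and $L$ permutes the summands primitively. Then $Q$ is non-trivial on $\Omega$. Apply $(*)$ to a non-trivial irreducible module of the group induced by $Q$ on $\Omega$. We get $V=V(L_i)+V(L_j)$, where both $Q_i$ and $Q_j$ move points of $\Omega$. Let $\Omega_i$ be the set of points fixed by $L_i$. Lemma 2.5, applied to each of the other $L_i$-orbits, gives
$$\frac{\dim V(L_i)}{\dim V}\le\frac13+\frac23\cdot\frac{|\Omega_i|}{|\Omega|},\eqno(3.1)$$
and similarly for $j$.

The group induced on $\Omega$ is soluble and primitive, hence affine. If $|\Omega|$ is a power of $3$, then its normal Hall $3'$-subgroup centralizes the socle and so is trivial. The group then has order $3$, and $\Omega_i=\Omega_j=\varnothing$. By (3.1), $V(L_i)+V(L_j)\ne V$, a contradiction.

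So $\Omega$ is a vector space over ${\mathbb F}_2$ or ${\mathbb F}_{13}$, and we may take a fixed point $\omega_0$ of $Q$ as the origin. As $|[\Omega,Q_i]|\ge4$, we have $|\Omega_i|\le|C_\Omega(Q_i)|\le|\Omega|/4$. Thus $\dim V(L_i)\le\frac12\dim V$, and equality forces $\omega_0\in\Omega_i$ and $V_{\omega_0}\le V(L_i)$. The same holds for $j$. But $V=V(L_i)+V(L_j)$ requires equality for both indices and $V(L_i)\cap V(L_j)=0$. This is again a contradiction.

(2) {\sl $R$ is trivial or extraspecial, and $V=V_R\otimes U$, where $V_R$ is canonical and $U$ is an irreducible $L/R$-module. (If $R=1$, then $V_R$ is the trivial module.)}

By (1), abelian normal subgroups of $L$ act by scalars. So $Z(R)$ is cyclic, and $T$ centralizes every characteristic abelian subgroup of $R$. Under a coprime action with $R=[R,T]$, the last condition implies that $R$ is special and $Z(R)=C_R(T)$ \cite[24.7]{As}. Hence $R$ is trivial or extraspecial. The restriction $V|_R$ is homogeneous, and Gallagher's theorem gives (2).

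\smallskip

Put $W=R/Z(R)$. Write $L_i=E_i\rtimes T_i$, where $E_i=R\cap L_i$ and $Q_i\le T_i$, and let $X_i$ be the image of $E_i$ in $W$. If $X_i$ is non-degenerate (possibly zero), then Lemma 2.2 gives $V_R=V_i'\otimes V_i''$, corresponding to $W=X_i\perp X_i^\perp$. We regard both factors as $L_i$-modules, with $E_i$ irreducible on $V_i'$ and trivial on $V_i''$. Call $i$ \emph{large} if $X_i$ is non-degenerate, $V_i'$ is standard, and $T_i$ centralizes $X_i^\perp$.

(3) {\sl Let $U_0$ be a $Q$-submodule of $U$, and let $\pi:V\to V_R\otimes U_0$ be induced by a $Q$-equivariant projection of $U$ onto $U_0$. If $i$ is large, then $\pi(V(L_i))\le V_R\otimes C_{U_0}(Q_i)$. Otherwise $\dim\pi(V(L_i))\le\frac5{13}\dim(V_R\otimes U_0)$.}

Suppose that $X_i$ is degenerate. Its radical is the image of $Z(E_i)$, and $C_{X_i}(T_i)=0$. Hence $D=[Z(E_i),T_i]\ne1$. Also $D\cap Z(R)\le C_D(T_i)=1$. On a standard $L_i$-module $Z(E_i)$ acts by scalars, so $D$ acts trivially. Therefore $\pi(V(L_i))\le C_{V_R}(D)\otimes U_0$. The character of $V_R$ vanishes on $D\setminus\{1\}$, so $\dim C_{V_R}(D)\le(\dim V_R)/13$.

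Now let $X_i$ be non-degenerate. Every irreducible $L_i$-submodule of $V$ is $V_i'\otimes U'$ for an irreducible $T_i$-submodule $U'$ of $V_i''\otimes U$. If it is standard, then it is irreducible for $E_i$, so $\dim U'=1$; and $U'$ is trivial by the determinant condition. Thus $V(L_i)=0$ unless $V_i'$ is standard, and in any case
$$\pi(V(L_i))\le V_i'\otimes C_{V_i''\otimes U_0}(Q_i).$$
If $i$ is large, then $Q_i$ is trivial on $V_i''$, and the first assertion follows.

There remains the case in which $T_i$ does not centralize $X_i^\perp$. Then neither does $Q_i$, so $|Q_i:C_{Q_i}(X_i^\perp)|\ge3$. Let $\psi$ be the character of $V_i''\otimes U_0$. By Lemma 2.2 (2), $|\psi(x)|\le\psi(1)/13$ for $x\in Q_i\setminus C_{Q_i}(X_i^\perp)$. Hence
$$\langle\psi|_{Q_i},1\rangle\le\Big(\frac13+\frac23\cdot\frac1{13}\Big)\psi(1)=\frac5{13}\psi(1).$$

(4) {\sl $V=V_R$, and $Q$ is generated by the $Q_i$ with $i$ large.}

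If $U$ is non-trivial, then it has a non-trivial irreducible $Q$-submodule $U_0$. Take $i,j$ as in $(*)$. By (3), each of $\pi(V(L_i))$ and $\pi(V(L_j))$ has dimension at most $\frac5{13}\dim(V_R\otimes U_0)$, being zero for a large index. Their sum is $V_R\otimes U_0$, which is impossible. So $U$ is trivial, and $R\ne1$.

If the second assertion fails, then some non-trivial one-dimensional $Q$-module is centralized by all $Q_i$ with $i$ large. The indices which $(*)$ provides for this module are not large. Now (3), with $U_0=U$, gives $\dim V\le\frac{10}{13}\dim V$, a contradiction.

\smallskip

Let $\overline S\le Sp(W)$ be the group induced by $S$. Let ${\cal P}$ be the set of non-degenerate planes $\Pi\le W$ such that some subgroup of $\overline S$ isomorphic to $Q_8$ centralizes $\Pi^\perp$. The group $L$ permutes ${\cal P}$.

(5) {\sl Distinct members of ${\cal P}$ are orthogonal.}

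Let $\dim W=2n$. Since $|Sp_{2n}(13)|_2=8^n(n!)_2$, the group $\overline S$ lies in a conjugate of $SL_2(13)\wr{\rm Sym}(n)$. So it permutes the planes of some decomposition $W=\Pi_1\perp\cdots\perp\Pi_n$. Given $\Pi\in{\cal P}$, take $y\in\overline S$ of order $4$ centralizing $\Pi^\perp$. Its eigenvalues other than $1$ are $\sqrt{-1}$ and $-\sqrt{-1}$, each with multiplicity one.

Suppose that $y$ has a non-trivial cycle on the $\Pi_j$. The cycle has even length, so $y$ is similar to $-y$ on the sum of its planes. As $-1$ is not an eigenvalue of $y$, neither is $1$ on this sum. The sum then has dimension at most $2$, which is absurd. So $y$ stabilizes every $\Pi_j$, and each $[\Pi_j,y]$ is $0$ or $\Pi_j$. Hence $\Pi=[W,y]$ is one of the $\Pi_j$.

(6) {\sl Conclusion.}

Let $W_0$ be the orthogonal complement of the sum of the members of ${\cal P}$. If $i$ is large, then $X_i$ is a sum of $T_i$-invariant members of ${\cal P}$. By (5), $W_0$ and the other members of ${\cal P}$ lie in $X_i^\perp$, which $T_i$ centralizes. So by (4), $Q$ stabilizes every member of ${\cal P}$ and centralizes $W_0$. The same is then true of its normal closure $L$. Since $C_W(T)=0$, we get $W_0=0$. Finally, $\overline S$ is a $2$-subgroup of $\prod_{\Pi\in{\cal P}}SL(\Pi)$ containing a Sylow subgroup $Q_8$ of each factor, so it is the product of these subgroups. Thus $V$ is standard.

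\medskip

{\bf Proof of Theorem A.} Write ${\cal F}={\cal F}_p$. Its groups are soluble. If $G\in{\cal D}$ has Sylow $p$-subgroup $P$ and $p$-complement $H$, then the $p$-chief factors of $G$ are, up to isomorphism, the $H$-composition factors of $P$.

(1) {\sl ${\cal F}$ is a Fitting formation.}

Admissibility of a chief factor depends only on the linear group induced on it. So ${\cal F}$ is a formation by the Jordan--H\"older theorem. It is closed under normal subgroups by Lemma 2.4 (2).

Let $G=G_1G_2$ with normal subgroups $G_1,G_2\in{\cal F}$. Then $G\in{\cal D}$. Put $P=O_p(G)$, $L=(G/P)^*$ and $L_i=(G_iP/P)^*$. Let $M$ be a $p$-chief factor of $G$, and let $V$ be an irreducible $L$-submodule of $M\otimes k$. Each $G_i$ covers or centralizes $M$, so $V=V(L_1)=V(L_2)$. The subgroups $Q_i=Q\cap L_i$ are normal in $Q$ and generate it. Hence on any non-trivial irreducible $kQ$-module one of them has no non-zero fixed vector. So $(*)$ holds with $i=j$, and $V$ is standard by Theorem B. Thus $G\in{\cal F}$.

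\smallskip

For steps (2)--(4), let $G=AB=BC=CA$ be any group with $A,B,C\in{\cal F}$.

(2) {\sl $G\in{\cal D}$.}

Apply Lemma 2.1 (4) for the primes $p$, $13$ and $2$ in turn, each time factoring out the normal Sylow subgroup obtained.

\smallskip

Let $P=O_p(G)$, and let $Q\le H_0\le H$ be Hall subgroups of $G$ for the sets $\{3\}$, $\{2,3\}$ and $\{2,3,13\}$. By Hall's theorems and Lemma 2.1 (1), we may conjugate $A,B,C$ so that $Q,H_0,H$ meet each of them in Hall subgroups for the same sets. Put $L=H^*$ and $T=H_0^*$. For $X\in\{A,B,C\}$ put
$$P_X=P\cap X,\quad Q_X=Q\cap X,\quad L_X=(H\cap X)^*,\quad T_X=(H_0\cap X)^*.$$
Then $T$ and $T_X\le T$ are Hall $\{2,3\}$-subgroups of $L$ and $L_X$. By Lemma 2.1 (2),
$$P=P_XP_Y\quad\text{and}\quad Q=Q_XQ_Y\eqno(3.2)$$
for any two of the three factors $X,Y$. By a \emph{constituent} of an $L$-invariant section of $P$ we mean an irreducible constituent of $M\otimes k$, where $M$ is an $L$-composition factor of the section.

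(3) {\sl Every constituent $V$ of $P/\Phi(P)$ is standard.}

The module $V$ is a quotient of $(P/\Phi(P))\otimes k$. Since $X\in{\cal F}$, the image of $P_X$ lies in $V(L_X)$. So by (3.2), $V=V(L_X)+V(L_Y)$ for any two factors $X,Y$. By (3.2) and Lemma 2.1 (3), at most one of $Q_A,Q_B,Q_C$ fixes a non-zero vector in a given non-trivial irreducible $kQ$-module. The other two satisfy $(*)$, and Theorem B applies.

(4) {\sl $G\in{\cal F}$. Thus ${\cal F}$ has the Kegel property.}

Let $\Gamma_n=\gamma_n(P)/\gamma_{n+1}(P)$ be the lower central factors. We show by induction on $n$ that all constituents of $\Gamma_n$ are standard. The power maps show that every $L$-composition factor of $\Gamma_1$ is one of $P/\Phi(P)$. So the case $n=1$ is (3).

The group $\Gamma_{n+1}$ is an $L$-homomorphic image of $\Gamma_n\otimes_{\mathbb Z}\Gamma_1$. So each constituent $N$ of $\Gamma_{n+1}$ lies in a tensor product of two standard modules. Suppose that $N$ is not standard. By Lemma 2.6, $N|_T$ contains a linear character $\lambda$ of order $3$. Since $p\equiv1\pmod3$, this is a homomorphism $T\to{\mathbb F}_p^\times$, and it occurs in $P$.

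As $\lambda|_Q\ne1$, (3.2) shows that $\lambda$ is non-trivial on at least two of $Q_A,Q_B,Q_C$, say on $Q_A$ and $Q_B$. Apply Theorem C to $P=P_AP_B$. For $X=A$ or $X=B$, the non-trivial character $\lambda|_{T_X}$ occurs in $P_X$. Since $X\in{\cal F}$, this contradicts Lemma 2.4 (1). The induction is complete.

(5) {\sl ${\cal F}$ is not saturated.}

Let $E$ be extraspecial of order $13^3$ and exponent $13$. Form $K=E\rtimes T$, where $T=SL_2(3)\le SL_2(13)$ acts naturally and centralizes $Z(E)$. Then $K\in{\cal L}$, and its canonical modules are standard. Let $M$ be an irreducible ${\mathbb F}_pK$-module such that $M\otimes k$ has a canonical constituent. The other constituents are Galois conjugates of this one, so they are canonical too. Hence $M$ is admissible.

Let $P$ be the set $M\times M\times(M\otimes M)$ with multiplication
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+u\otimes v').$$
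This is a $p$-group on which $K$ acts. In $G=P\rtimes K$ we have $M\otimes M=P'\le\Phi(G)$. Also $G/P'\simeq(M\oplus M)\rtimes K\in{\cal F}$, so $G/\Phi(G)\in{\cal F}$. But the character of $T$ on $P'\otimes k$ is a multiple of $\theta^2=1+7\rho$, and so it contains a non-trivial linear character. By Lemma 2.4 (1), $G\notin{\cal F}$. The theorem follows.

\section{Further applications}

{\bf Examples with a prescribed characteristic.} The restriction to four primes in Theorem A is easily removed.

{\bf Corollary 4.1.} {\sl For every set $\pi$ of primes containing $2,3,13$ and $p$, there is a non-saturated Fitting formation of soluble $\pi$-groups which has the Kegel property and contains all nilpotent $\pi$-groups. In particular, there is such a formation containing all nilpotent groups.}

{\bf Proof.} Put $\sigma=\pi\setminus\{2,3,13,p\}$. Consider the class of groups $N\times F$, where $N$ is a nilpotent $\sigma$-group and $F\in{\cal F}_p$. It is a non-saturated Fitting formation by Theorem A. Let $G=AB=BC=CA$ with all three factors in this class. By Lemma 2.1 (4), $G$ has a normal nilpotent Hall $\sigma$-subgroup $N$. The same lemma, applied in turn to $p,13,2,3$, gives a normal Hall $\{2,3,13,p\}$-subgroup $F$. Thus $G=N\times F$, and $F\simeq G/N$ lies in ${\cal F}_p$ by Theorem A.

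{\bf Remark.} The groups in these formations have nilpotent length at most $4$. By Hawkes' theorem \cite{Ha}, no example consists of metanilpotent groups. We do not know whether length $3$ is possible.

\medskip

{\bf A quotient-closed Fitting class.} Let $G\in{\cal F}_p$. Let $L=R\rtimes T$ be the group induced by $G^*$ on the direct sum of the $p$-factors of a chief series of $G$, and put $D(G)=R/\Phi(R)$. The $L$-module $D(G)$ is semisimple and has no trivial constituent. So it is a direct sum of planes of standard modules.

{\bf Theorem 4.2.} {\sl The class ${\cal E}$ of all $G\in{\cal F}_p$ for which $D(G)$ is multiplicity-free is a Fitting class closed under homomorphic images, but it is not a formation.}

{\bf Proof.} For $N\trianglelefteq G$, the module $D(G/N)$ is a quotient of $D(G)$. So ${\cal E}$ is closed under homomorphic images.

Let $G_1\trianglelefteq G\in{\cal F}_p$. Since $G_1$ centralizes the chief factors which it does not cover, the group $L_1=R_1\rtimes T_1$ attached to $G_1$ is a normal subgroup of $L$, and $R_1=[R,T_1]$. The subgroup $\Phi(R)$ acts by scalars on each standard constituent, so it is central in $L$. As $R_1/\Phi(R_1)$ has no trivial $T_1$-constituent, $R_1\cap\Phi(R)=\Phi(R_1)$. Hence
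$$D(G_1)\simeq[D(G),L_1].\eqno(4.1)$$

If $L_1$ is non-trivial on a plane of $D(G)$, then it induces all of $SL_2(3)$ there. Suppose that two such planes $W,W'$ are $L_1$-isomorphic. They are absolutely irreducible for $L_1$, so $W'\simeq W\otimes\mu$ for a linear character $\mu$ of $L$. Determinants give $\mu^2=1$, and then $\mu=1$ because $L=L^*$. So $W$ and $W'$ are $L$-isomorphic. By (4.1), ${\cal E}$ is closed under normal subgroups.

Let $G=G_1G_2$ with normal subgroups $G_1,G_2\in{\cal E}$. Then $G\in{\cal F}_p$ by Theorem A, and $L=L_1L_2$. Every plane of $D(G)$ is non-trivial for $L_1$ or for $L_2$, so by (4.1) it has multiplicity one. Thus ${\cal E}$ is a Fitting class.

Finally, take $K=E\rtimes T$ and $M$ from step (5) of the proof of Theorem A. Then $M\rtimes K\in{\cal E}$. The group $G=((M\rtimes E)\times(M\rtimes E))\rtimes T$, with $T$ acting diagonally, is a subdirect product of two copies of $M\rtimes K$. But $D(G)$ is the sum of two copies of $E/Z(E)$, so $G\notin{\cal E}$.

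\end{document}
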